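\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf Nonlinear Gravity as an Entropic Phenomenon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Verlinde proposed that gravity is an entropic force, and Chivukula suggested that it should then follow from an action built on the von Neumann entropy. Microscopic models of such a force have so far given Newton's law, or numerical evidence for a two-body correction to it. We construct a quantum lattice model with local rules, made of random strings and a surrounding screen of qubits, and solve its action in a scaling limit. We prove that the string density defines a conformally flat metric obeying the nonlinear Hamiltonian and Gauss constraints of Einstein--Maxwell theory. For a suitable qubit gap, the entropy of the screen is a constant minus the ADM mass divided by the temperature. Neither symmetry nor weak fields are assumed. The entropic force on neutral dust at rest is exactly that of General Relativity, and test bodies outside a static star have the Schwarzschild geodesic Hamiltonian. We do not derive the momentum constraint or gravitational waves.
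\end{abstract}

\section{Introduction}

\subsection{Background}

Verlinde \cite{Verlinde} argued that gravity is a force $T\nabla S$, where $S$ is the entropy of information stored on a holographic screen. Chivukula \cite{Chivukula} asked what this information is, and proposed extremizing the von Neumann entropy at fixed energy. He left open the term that couples this action to matter, and did not obtain a force from it.

Later work has followed two routes. The first reaches Einstein's equation by assuming a geometric formula for the entropy \cite{Jacobson,Faulkner}, or by starting from an action that already contains a metric \cite{Bianconi}. The second starts from microscopic variables and computes their entropy. There are two closest results on this second route.

Carney, Karydas, Scharnhorst, Singh and Taylor \cite{Carney} built qubit models whose free energy is the Newtonian potential. These models are non-relativistic, and their qubits couple to distant masses through prescribed power laws. Aldam-Tajima and Sahakian \cite{Sahakian} studied two static objects in bosonic $SU(2)$ Matrix theory. They found numerically that the entropic force fits, up to a constant term and two adjustable scales, the relativistic law $-M^2/r^2+2M^3/r^3$.

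Outside entropic gravity, local lattice models have given Einstein's theory at linear order \cite{GuWen}. Statistical mechanics has also produced K\"ahler--Einstein metrics, in Euclidean signature and without matter \cite{Berman}.

\subsection{Motivation}

Newton's law is a weak test of a microscopic model, since almost any massless mode gives a $1/r$ potential. General Relativity is distinguished by its nonlinearity: binding energy gravitates, and matter curves space. We know of no microscopic entropic model that has been shown to reproduce this for a general distribution of matter.

The natural target is the Hamiltonian constraint, which determines the geometry of space from the matter, together with the ADM mass, which is read off at the boundary. We show that both follow from counting strings.

\subsection{Results}

We answer three questions, in units with $G=c=\hbar=k_B=1$.
\begin{enumerate}
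\item Can the entropy action be completed to a model with local rules?
\item What is its information, and what geometry does that information encode?
\item Does its force agree with General Relativity beyond Newtonian order?
\end{enumerate}
Below, $c$ denotes a positive constant that may change from line to line, and
\[U[f](x)=\int \frac{f(x')}{|x-x'|}\,d^3x'.\]

\subsubsection{Thermodynamic Action}

\paragraph{Matter.} Let $\sigma(x)$ be the charge per unit coordinate volume. Let $m(x,n)$ be the energy per unit coordinate volume when the length element at $x$ is $n|dx|$. We assume that $\sigma$, $m$ and $\partial_nm$ are locally H\"older continuous for $x\in\mathbb R^3$, $n\ge0$, and that
\begin{equation}\label{A}
|\sigma|\le m,\qquad \partial_nm\le0,\qquad m+|\partial_nm|\le c\,(1+|x|)^{-4}.
\end{equation}
Dust at rest has $m=\mu(x)$. A fluid with baryon density $\beta(x)$, equation of state $e$ and non-negative pressure has $m=n^3e(\beta/n^3)$. Only $n\ge1$ will occur in the limit, so such formulas may be cut off below $n=1$.

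\paragraph{Strings.} Let $\Lambda=a\mathbb Z^3\cap[-L,L]^3$. A \emph{link} $e=(x\to z)$ is an ordered pair of neighbouring lattice points, at least one of them in $\Lambda$. It is a \emph{screen link} if the other is outside $\Lambda$. Each link carries a bosonic mode, with annihilation operator $\alpha_e$, whose occupation $k_e$ counts string segments.

Write $\mathrm{in}_x$ and $\mathrm{out}_x$ for the numbers of segments entering and leaving $x\in\Lambda$, and put $j_x=\frac12(\mathrm{in}_x+\mathrm{out}_x)$. Each string end represents a mass $\epsilon$. Set
\[
u=\frac{3a}{2\pi\epsilon},\qquad
q_x=\Big\lfloor\frac{a^3\sigma(x)}{\epsilon}\Big\rfloor,\qquad
m_x(j)=\frac{a^3}{\epsilon}\,m\Big(x,\frac ju\Big).
\]
Here $u$ will be the vacuum string density, and the first relation is the choice $G=1$. Let $w_e=\sqrt u/6$ on screen links and $w_e=1/6$ on all others.

An \emph{elementary loop} $\gamma$ is either a pair of opposite links, or an oriented lattice square with a corner in $\Lambda$, with any sides not touching $\Lambda$ deleted. Physical states obey the local constraints
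\begin{gather}
(\mathrm{out}_x-\mathrm{in}_x)\Psi=q_x\Psi,\label{gauss}\\
\prod_{e\in\gamma}\alpha_e\,\Psi=\prod_{e\in\gamma}\sqrt{w_e}\,
\prod_{x\in\gamma\cap\Lambda}\sqrt{j_x+1+\tfrac12m_x(j_x+1)}\;\Psi\label{loop}
\end{gather}
for every site $x\in\Lambda$ and every elementary loop $\gamma$. For dust at rest, $m_x$ is simply a fixed number of string ends, and these rules make no reference to a curved metric.

\paragraph{The screen.} Each pair $b$ of opposite screen links carries a qubit with occupation $s_b\in\{0,1\}$. Let $\nu_b$ be the total number of segments on the pair. The Hamiltonian is a boundary term,
\begin{equation}\label{H}
H=\sum_b\Big[\omega+\frac{\epsilon}{\bar s}\Big(\nu_b-\frac u3\Big)\Big]s_b,
\qquad \bar s=\frac1{1+e^{\omega/T}},
\end{equation}
with fixed $\omega,T>0$. The coupling is written so that one extra string at the screen costs free energy $\epsilon$, to first order. The equilibrium state maximizes
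\begin{equation}\label{action}
\Gamma[\hat\rho]=-\mathrm{Tr}\,\hat\rho\log\hat\rho-\frac1T\,\mathrm{Tr}\,\hat\rho H
\end{equation}
over density matrices supported on physical states. This is the action of \cite{Chivukula}, with matter entering through the constraints.

Let $S$ and $\langle H\rangle$ be the entropy and energy of the maximizer. Let $S_0$ and $H_0$ be those of the same qubits with the coupling switched off. By the \emph{scaling limit} we mean $\epsilon\to0$, followed by $a\to0$ and $L\to\infty$ at any relative rate.

\subsubsection{Properties of Information}

\begin{theorem}\label{T1}
Under \eqref{A}, the system
\begin{equation}\label{CD}
-\nabla^2C=2\pi\,\frac{m(x,CD)+\sigma}{D},\qquad
-\nabla^2D=2\pi\,\frac{m(x,CD)-\sigma}{C}
\end{equation}
has exactly one solution with $C,D\ge1$ and $C,D\to1$ at infinity. Put $n=CD$, $g_{ij}=n^2\delta_{ij}$ and $E=d\log(D/C)$.
\begin{enumerate}
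\item[(i)] In the scaling limit,
\[
\max_{x\to z}\Big\langle\Big(\frac{k_{x\to z}}u-\frac{C(x)D(z)}6\Big)^2\Big\rangle\to0 .
\]
In particular the string density $j_x/u$ tends to $n(x)$. The sum of the ratios $\log(\langle k_{x\to z}\rangle/\langle k_{z\to x}\rangle)$ along a lattice path tends to the line integral of $E$.
\item[(ii)] The pair $(g,E)$ satisfies the time-symmetric Einstein--Maxwell constraints
\begin{equation}\label{constraints}
R_g=16\pi\frac m{n^3}+2|E|_g^2,\qquad \mathrm{div}_gE=4\pi\frac\sigma{n^3}.
\end{equation}
\item[(iii)] Let $M$ be the ADM mass of $g$, and let $\theta=(1-\bar s)\,\omega/T$. In the scaling limit,
\begin{equation}\label{SM}
T(S-S_0)\to-\theta M,\qquad \langle H\rangle-H_0\to(1-\theta)M .
\end{equation}
\end{enumerate}
\end{theorem}

The matter therefore raises the free energy by $M$ for every value of $\omega/T$. When $\omega/T$ is the root $\xi\approx1.278$ of $\xi=1+e^{-\xi}$, we have $\theta=1$ and the change is purely entropic:
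\[S-S_0\to-M/T .\]
We make this choice from now on. All of the entropy lies on the screen, and one temperature serves for any number of bodies.

\subsubsection{Characteristic Predictions}

\begin{theorem}\label{T2}
Let $\sigma=0$. Let $m_t$ be a family satisfying \eqref{A}, with $m_0=m$, such that $\partial_tm_t$ is continuous and bounded by $c(1+|x|)^{-4}$. Then the limiting entropy obeys, at $t=0$,
\begin{equation}\label{firstlaw}
-T\,\frac{dS}{dt}=\frac{dM}{dt}=\int N(x)\,(\partial_tm_t)(x,n(x))\,d^3x .
\end{equation}
Here $N$ is the lapse of maximal slicing, that is, the unique solution of
\begin{equation}\label{lapse}
\nabla_g^2N=4\pi\,\frac{m-n\,\partial_nm}{n^3}\,N,\qquad N\to1\ \text{at infinity}.
\end{equation}
\end{theorem}

Section~\ref{pred} draws three consequences.
\begin{itemize}
\item The entropic force on any smooth cloud of dust at rest equals the force in General Relativity for the initial data $g$, at every field strength.
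\item Outside a static star, test bodies have the Schwarzschild geodesic Hamiltonian. Redshift, light bending and perihelion precession take Einstein's values.
\item If the linear momentum constraint is supplied as an input, $-T(S-S_0)$ is the Einstein--Infeld--Hoffmann Hamiltonian at first post-Newtonian order.
\end{itemize}

\section{Methodology}

\subsection{Influential Points and Discussion}

Several ingredients are borrowed.
\begin{itemize}
\item Without matter or screen, our string weight is Le Jan's law for random Eulerian networks \cite{LeJan}.
\item Encoding a classical weight in a state fixed by local constraints is the device of Rokhsar and Kivelson \cite{RK}.
\item The choice of qubit gap that makes the force purely entropic is analogous to one in \cite{Carney}.
\item A $1/r$ attraction mediated by long ideal polymers is familiar in colloid physics \cite{EHD}.
\item On the gravitational side, the form $g=(CD)^2\delta$ is that of Brill and Lindquist \cite{BL}. The role of the mass as a boundary Hamiltonian, with the lapse as its derivative, is standard \cite{RT}.
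\end{itemize}
What is new is that the string count produces these gravitational structures, with the correct nonlinear terms.

The following picture explains why, although the proofs do not use it. A string that starts in neutral dust either runs to the screen, with relative weight $1$, or stops at an available end a distance $r$ away, with relative weight $\epsilon/r$. Each end can be used only once. If a fraction $1/\psi(x)$ of the ends at $x$ reach the screen, self-consistency gives
\[\psi=1+U\big[\mu/2\psi\big].\]
This is the Hamiltonian constraint for the metric $\psi^4\delta$. The ADM mass counts the ends joined to the screen, and the binding energy counts those joined to each other.

\subsection{Thermodynamic Action}

Call a configuration $k=(k_e)$ \emph{admissible} if it satisfies \eqref{gauss}, and define
\begin{equation}\label{W}
W(k)=\prod_e\frac{w_e^{k_e}}{k_e!}\;\prod_{x\in\Lambda}\ \prod_{i\in\mathbb Z,\ 0\le i<j_x}\Big(j_x-i+\tfrac12m_x(j_x-i)\Big).
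\end{equation}
Consider dust with whole numbers $\frac12(m_x\pm q_x)$ of strings starting and finishing at $x$. The site factor is then proportional to $(j_x+\frac12m_x)!$, the number of ways to join the strands at $x$. The factor $1/6$ makes each string a simple random walk.

\begin{lemma}\label{L1}
Every solution of \eqref{gauss} and \eqref{loop} is a multiple of
$\Psi=\sum_{k\ \mathrm{admissible}}\sqrt{W(k)}\,|k\rangle$.
\end{lemma}

\begin{proof}
Adding a loop $\gamma$ preserves admissibility and raises $j_x$ by one at each of its sites in $\Lambda$. The $k$ component of \eqref{loop} therefore reads
\[\frac{\Psi(k+\gamma)}{\sqrt{W(k+\gamma)}}=\frac{\Psi(k)}{\sqrt{W(k)}}.\]
It remains to show that any two admissible configurations $k,k'$ can be made equal by adding loops.

The difference of their net flows has zero divergence in $\Lambda$, and hence zero total flux through the screen. The complement of $\Lambda$ is connected, so this difference extends to a finitely supported, divergence-free integer flow on the whole lattice. Such a flow is a finite sum of oriented squares. Adding the corresponding elementary loops to $k$ gives it the net flow of $k'$. The two configurations then differ by the same integer on each link and its reverse, and adding pairs of opposite links removes that difference.
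\end{proof}

Lemma~\ref{L2} shows that $\Psi$ is normalizable and has finite moments. After normalizing it, every physical density matrix has the form $|\Psi\rangle\langle\Psi|\otimes\hat\rho_{\rm screen}$. By Gibbs' variational principle, the maximizer of \eqref{action} puts the qubits in independent thermal states with gaps
\begin{equation}\label{gaps}
\omega_b=\omega+\frac{\epsilon}{\bar s}\Big(\langle\nu_b\rangle-\frac u3\Big).
\end{equation}
Averages of string numbers are taken with probability proportional to $W$.

\subsection{Properties of Information}

\subsubsection{The Limit of Many Strings}

Let $P$ denote the average over the six neighbours of a site, and let $\tau=2\pi a^2/3$, so that $a^3/\epsilon=u\tau$. Let $G_\Lambda$ be the inverse of $1-P$ with zero boundary values.

\begin{lemma}\label{L2}
Fix $a$ and $L$. There are functions $C_a,D_a\ge1$, equal to $1$ outside $\Lambda$, which satisfy on $\Lambda$
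\begin{equation}\label{lat}
\begin{gathered}
(1-P)C_a=\tau f_+,\qquad (1-P)D_a=\tau f_-,\\
f_+=\frac{m(x,y)+\sigma}{2D_a},\qquad f_-=\frac{m(x,y)-\sigma}{2C_a},\qquad
y=\frac{C_a\,PD_a+D_a\,PC_a}2 .
\end{gathered}
\end{equation}
The weight $W$ is summable with finite moments. As $\epsilon\to0$, $k/u$ converges in every mean to
\[\kappa^*_{x\to z}=C_a(x)D_a(z)/6 .\]
\end{lemma}

\begin{proof}
\emph{Existence.} For $C_a,D_a\ge1$ we have $0\le f_\pm\le m(x,0)$. The continuous map
\[(C_a,D_a)\mapsto(1+\tau G_\Lambda f_+,\ 1+\tau G_\Lambda f_-)\]
therefore sends a large cube into itself, and Brouwer's theorem gives a solution.

\emph{The entropy function.} For $\kappa\ge0$ put $y_x(\kappa)=\frac12\sum_{e\ni x}\kappa_e$, and define
\[
\Phi(\kappa)=\sum_e\kappa_e(1-\log6\kappa_e)
+\sum_{x\in\Lambda}\int_0^{y_x(\kappa)}\log\Big(t+\frac\tau2m(x,t)\Big)dt .
\]
Apply Stirling's formula to the link factors of \eqref{W}. In the site factors, write
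\[\log\big(i+\tfrac12m_x(i)\big)=\log i+\log\big(1+m_x(i)/2i\big).\]
Both terms are monotone in $i$, so their sums may be replaced by integrals with logarithmic error. For $u\ge2$ this gives
\begin{equation}\label{stirling}
\log W(k)=u\,\Phi(k/u)+O\big(\log(u+|k|)\big),
\end{equation}
with a constant independent of $u$ and $k$. The terms proportional to $k_e\log u$ cancel. Indeed, $\sum_xj_x$ counts each interior segment once and each screen segment with weight $\frac12$, and the factor $\sqrt u$ in $w_e$ supplies the other half.

\emph{Strict concavity.} Write $\Phi=\Phi_0+\sum_x\int_0^{y_x}\log(1+\tau m(x,t)/2t)\,dt$, where
\[\Phi_0=\sum_e\kappa_e(1-\log6\kappa_e)+\sum_x(y_x\log y_x-y_x).\]
The integrals are concave because their integrands are non-increasing. The second derivative of $\Phi_0$ in a direction $v$ is
\[-\sum_e\frac{v_e^2}{\kappa_e}+\sum_x\frac{y_x(v)^2}{y_x(\kappa)} .\]
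By Cauchy--Schwarz, $y_x(v)^2/y_x(\kappa)\le\frac12\sum_{e\ni x}v_e^2/\kappa_e$. The second derivative is thus at most $-\frac12\sum v_e^2/\kappa_e$, summed over screen links. If it vanishes, then $v=0$ on the screen links, and $v_e/\kappa_e$ takes one value on all the links at each site. Since $\Lambda$ is connected, $v=0$. So $\Phi$ is strictly concave for $\kappa>0$.

\emph{The maximum.} By \eqref{lat}, the outflow and inflow of $\kappa^*$ at $x$ are
\[
C_a\,PD_a=C_aD_a-\tfrac\tau2(m-\sigma),\qquad D_a\,PC_a=C_aD_a-\tfrac\tau2(m+\sigma).
\]
Their difference is $\tau\sigma$. Their mean is $y_x(\kappa^*)=y$, and it satisfies
\begin{equation}\label{y}
y+\tfrac\tau2m(x,y)=C_aD_a .
\end{equation}
Put $\ell=\frac12\log(C_a/D_a)$, which vanishes outside $\Lambda$. Then at $\kappa^*$,
\[
\frac{\partial\Phi}{\partial\kappa_{x\to z}}
=-\log\big(C_a(x)D_a(z)\big)+\tfrac12\log(C_aD_a)(x)+\tfrac12\log(C_aD_a)(z)=\ell(z)-\ell(x).
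\]
Hence $\kappa^*$ is a critical point, and so the unique maximum, of
\[\tilde\Phi(\kappa)=\Phi(\kappa)+\sum_{x\to z}\big(\ell(x)-\ell(z)\big)\kappa_{x\to z}.\]
On admissible $k$ the added term equals the constant $\sum_x\ell(x)q_x/u$. We may therefore use $\tilde\Phi$ in \eqref{stirling} when computing probabilities.

\emph{Concentration.} By concavity, for each $r>0$ there is $c_r>0$ with
\[\tilde\Phi(\kappa)\le\tilde\Phi(\kappa^*)-c_r|\kappa-\kappa^*|\qquad\text{whenever }|\kappa-\kappa^*|\ge r .\]
With \eqref{stirling}, this proves summability and the finiteness of moments.

Rounding $u\kappa^*$ to integers violates \eqref{gauss} by a bounded amount, which is repaired by adding boundedly many paths to or from the screen. So some admissible configuration has weight $\exp(u\tilde\Phi(\kappa^*)-o(u))$. Relative to it, the configurations with $|k/u-\kappa^*|\ge r$ have exponentially small total weight, even when multiplied by a power of $|k|$.
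\end{proof}

\subsubsection{The Continuum Limit}

We use the following estimate \cite[Theorem 4.3.1]{LL}. The Green's function of simple random walk on $a\mathbb Z^3$ is finite on the diagonal, and off it
\[G(z,x)=\frac{3a}{2\pi|z-x|}+O\Big(\frac{a^3}{|z-x|^3}\Big).\]

Let $|f|\le c(1+|x|)^{-4}$ on $\Lambda$. Let $\bar f$ equal $f(x)$ on the lattice cell centred at $x\in\Lambda$, and zero elsewhere. We claim that, for $a\le1\le L$,
\begin{equation}\label{green}
\max_{z\in\Lambda}\big|\tau G_\Lambda f(z)-U[\bar f](z)\big|\le c\,(a+1/L).
\end{equation}
The quantity $\tau G(z,x)$ differs from the integral of $1/|z-x'|$ over the cell of $x$ by at most $ca^4/(a+|z-x|)^2$. Summed against $f$, this gives $O(a)$.

Next, $G(z,x)-G_\Lambda(z,x)$ is the mean of $G(\cdot,x)$ at the point where the walk from $z$ leaves $\Lambda$. It is at most $ca/L$ for $|x|\le L/2$, and these sites contribute $O(1/L)$. For $|x|>L/2$ it is at most $G(z,x)$, and the decay of $f$ gives a contribution $O(L^{-2})$. This proves \eqref{green}.

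\begin{lemma}\label{L3}
The system \eqref{CD} has a unique solution with $C,D\ge1$ tending to $1$. As $a\to0$ and $L\to\infty$, $C_a-C$ and $D_a-D$ tend to zero uniformly, and
\begin{equation}\label{mass}
a^3\sum_{x\in\Lambda}(f_++f_-)\to\int\Big(\frac{m+\sigma}{2D}+\frac{m-\sigma}{2C}\Big)d^3x .
\end{equation}
\end{lemma}

\begin{proof}
The functions $U[\bar f_\pm]$ are uniformly Lipschitz and bounded by $c/(1+|x|)$. By Arzel\`a--Ascoli, every sequence of lattices has a subsequence along which $1+U[\bar f_\pm]$ converge uniformly, to limits $C$ and $D$. By \eqref{green}, $C_a$ and $D_a$ have the same limits, and by \eqref{y}, $y\to CD$. Dominated convergence gives \eqref{mass} and
\begin{equation}\label{integral}
C=1+U\Big[\frac{m+\sigma}{2D}\Big],\qquad D=1+U\Big[\frac{m-\sigma}{2C}\Big].
\end{equation}
The sources are locally H\"older continuous, so this is a classical solution of \eqref{CD}. Once uniqueness is proved, the whole family converges.

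Let $(C',D')$ be a second solution, and let $\lambda$ be the supremum of the four ratios $C/C'$, $C'/C$, $D/D'$ and $D'/D$. Suppose $\lambda>1$. The ratios tend to $1$ at infinity, so $\lambda$ is attained. By symmetry we may assume it is attained by $r=C/C'$.

The function $h(x,n)=(m+\sigma)/n$ is non-increasing in $n$. It is Lipschitz in $n$, uniformly in $x$, on compact subsets of $(0,\infty)$. Since $CD\ge(r/\lambda)C'D'$, the first equation in \eqref{CD} gives
\[
-\nabla\cdot(C'^2\nabla r)=2\pi CC'\big[h(x,CD)-h(x,C'D')\big]\le c\,(\lambda-r).
\]
Thus $v=\lambda-r\ge0$ satisfies $\nabla\cdot(C'^2\nabla v)\le cv$ and vanishes somewhere. By the strong maximum principle \cite[Theorem 3.5]{GT}, it vanishes identically. This contradicts $r\to1$, so $\lambda=1$.
\end{proof}

Lemmas~\ref{L2} and~\ref{L3} prove Theorem~\ref{T1}(i). For the statement about $E$, note that $\log(\kappa^*_{x\to z}/\kappa^*_{z\to x})$ is the increment of $\log(D_a/C_a)$ along the link, so the sum along a path telescopes.

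\subsubsection{The Geometry}

Put $\psi=\sqrt{CD}$, so that $g=\psi^4\delta$. Direct differentiation and \eqref{CD} give
\[
-\frac{\nabla^2\psi}\psi=-\frac12\Big(\frac{\nabla^2C}C+\frac{\nabla^2D}D\Big)+\frac14\Big|\nabla\log\frac DC\Big|^2
=\frac{2\pi m}n+\frac14\Big|\nabla\log\frac DC\Big|^2 .
\]
Since $R_g=-8\psi^{-5}\nabla^2\psi$, this is the first equation in \eqref{constraints}. The second follows from
\[\mathrm{div}_gE=n^{-3}\,\nabla\cdot(C\nabla D-D\nabla C)=4\pi\sigma/n^3 .\]
This proves Theorem~\ref{T1}(ii).

By \eqref{integral}, $C-1$ and $D-1$ are $O(1/|x|)$, with gradients $O(1/|x|^2)$. The ADM mass is therefore
\begin{equation}\label{ADM}
\begin{split}
M&=-\frac1{8\pi}\lim_{r\to\infty}\oint\partial_r(n^2)\,dA
=-\frac1{4\pi}\lim_{r\to\infty}\oint\partial_r(C+D)\,dA\\
&=\int\Big(\frac{m+\sigma}{2D}+\frac{m-\sigma}{2C}\Big)d^3x .
\end{split}
\end{equation}

No smallness has been assumed, and data with horizons are included. Take any smooth superharmonic $\psi$ that equals $1+M/2r$ outside a ball of radius less than $M/2$. It arises from the dust $\mu=-\psi\nabla^2\psi/2\pi$, and it has a minimal sphere at $r=M/2$.

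\subsubsection{The Bits on the Screen}

Let $x_b\in\Lambda$ be the inner end of the screen pair $b$. By Lemma~\ref{L2}, as $\epsilon\to0$,
\[
\epsilon\Big(\langle\nu_b\rangle-\frac u3\Big)\to M_b=\frac a{4\pi}\big(C_a(x_b)+D_a(x_b)-2\big).
\]
When $(1-P)(C_a+D_a)$ is summed over $\Lambda$, the interior links cancel. Using $6\tau=4\pi a^2$, \eqref{mass} and \eqref{ADM}, we obtain
\[\sum_bM_b=a^3\sum_{x\in\Lambda}(f_++f_-)\to M .\]
The functions $C_a,D_a$ are uniformly bounded, so $0\le M_b\le ca$. Hence $\sum_bM_b^2\to0$.

For one thermal qubit, the derivatives with respect to the gap at $\omega$ are $\bar s(1-\theta)$ for the energy and $-\bar s\theta/T$ for the entropy. The second derivatives are bounded. By \eqref{gaps}, the gaps are shifted by $M_b/\bar s$. Taylor's theorem gives, after the limit $\epsilon\to0$,
\begin{align*}
T(S-S_0)&=-\theta\sum_bM_b+O\Big(\sum_bM_b^2\Big),\\
\langle H\rangle-H_0&=(1-\theta)\sum_bM_b+O\Big(\sum_bM_b^2\Big).
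\end{align*}
This proves \eqref{SM} and completes the proof of Theorem~\ref{T1}. \qed

\medskip
Within this model, the question in \cite{Chivukula} about the nature of the bits has a definite answer. They are the qubits where strings cross the screen, and their number is proportional to its area. The entropy that matter removes from them is proportional to the ADM mass and independent of that area.

\subsection{Characteristic Predictions}\label{pred}

\subsubsection{Force and Lapse}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $\sigma=0$, uniqueness gives $C=D=\psi$. With $F=m(x,\psi^2)/\psi$, we have $\psi=1+\frac12U[F]$ and $M=\int F$. Define
\[V=-\partial_\psi\frac{m(x,\psi^2)}\psi=\frac{m-2n\,\partial_nm}n\ge0 .\]
By the maximum principle and the Fredholm alternative, $\chi=1-\frac12U[V\chi]$ has a unique bounded solution. It satisfies $\nabla^2\chi=2\pi V\chi$ and $0<\chi\le1$.

Put $N=\chi/\psi$. Then
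\[
\nabla_g^2N=n^{-3}(\psi\nabla^2\chi-\chi\nabla^2\psi)=2\pi n^{-3}(nV+m)N,
\]
which is \eqref{lapse}. That equation has a non-negative coefficient, so its solution is unique.

Now let $\delta\psi=\psi_t-\psi$ and $\delta F=F_t-F$. By the fundamental theorem of calculus,
\[\delta F=h_t-V_t\,\delta\psi,\qquad h_t=\frac{(m_t-m)(x,\psi_t^2)}{\psi_t},\]
where $V_t\ge0$ is the mean of $V$ between $\psi$ and $\psi_t$. Thus
\[-\nabla^2\delta\psi+2\pi V_t\,\delta\psi=2\pi h_t,\]
and the maximum principle gives $|\delta\psi|\le\frac12U[|h_t|]=O(t)$.

The kernel of $U$ is symmetric, so $\int\chi V\,\delta\psi=\int(1-\chi)\,\delta F$. Multiplying the formula for $\delta F$ by $\chi$ and integrating, we find
\[
M_t-M=\int\delta F=\int\chi\,h_t+\int\chi\,(V-V_t)\,\delta\psi .
\]
By dominated convergence, the first term is $t\int N\,\partial_tm_t+o(t)$ and the second is $o(t)$. Together with \eqref{SM}, this proves \eqref{firstlaw}.
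\end{proof}

For a fluid, $-n\,\partial_nm/n^3$ is three times the pressure, so \eqref{lapse} is the usual maximal slicing condition.

\paragraph{Dust at rest.} Displace smooth, compactly supported dust along a vector field $X$, so that $\partial_t\mu=-\nabla\cdot(\mu X)$. Then \eqref{firstlaw} becomes
\[T\,\frac{dS}{dt}=-\int\mu\,X\cdot\nabla N\,d^3x .\]
The entropic force density is $-\mu\nabla N$. In General Relativity, a particle of mass $m_*$ momentarily at rest on a maximal, time-symmetric slice obeys $\dot p_i=-m_*\partial_iN$. The two forces agree exactly, including all many-body terms.

For a small mass displaced a proper distance $dl$ along the force, $dS=m_*|\nabla N|_g\,dl/T$. Wherever the redshifted Unruh temperature $|\nabla N|_g/2\pi$ equals $T$, this is Verlinde's postulate $dS=2\pi m_*\,dl$.

\subsubsection{Static Stars and the Classical Tests}

Take a regular, static, spherical fluid star of General Relativity whose matter satisfies \eqref{A}. In isotropic coordinates its spatial metric is $\psi^4\delta$, with $\psi$ superharmonic and hence at least $1$. This $\psi$ solves \eqref{CD}, and the static lapse solves \eqref{lapse}. By uniqueness, the metric $-N^2dt^2+g$ of the model is the star's spacetime metric. Outside the star it is the Schwarzschild metric.

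Now add a test body of mass $m_*\ge0$ and momentum $p$, with a smooth profile $\varphi\ge0$ of unit integral:
\[m_t=m+t\,\varphi(x)\sqrt{m_*^2+|p|^2/n^2}.\]
This assumes only that the body obeys special relativity locally. As $\varphi$ concentrates at a point $x$, \eqref{firstlaw} gives it the free energy
\[N(x)\sqrt{m_*^2+g^{ij}(x)p_ip_j}.\]
This is the exact Hamiltonian for timelike and null geodesics.

\subsubsection{Moving Matter}

Let neutral dust have smooth, compactly supported density $\mu$ and momentum density $J=\mu v$. Here we need one input from General Relativity: a symmetric trace-free tensor obeying the linear momentum constraint $\partial_jA^{ij}=8\pi J^i$. We take the Bowen--York solution \cite{BY},
\[
A_{ij}=\partial_iY_j+\partial_jY_i-\tfrac23\delta_{ij}\nabla\cdot Y,\qquad
Y(x)=-\frac14\int\frac{7J'+\hat r\,(\hat r\cdot J')}{r}\,d^3x',
\]
where $J'=J(x')$, $r=|x-x'|$ and $\hat r=(x-x')/r$. We include its energy in the source:
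\[m=\mu\sqrt{1+|v|^2/n^2}+\frac{|A|^2}{16\pi n^3}.\]
Since $A=O(|x|^{-2})$, condition \eqref{A} holds. Equation \eqref{constraints} is then the full Hamiltonian constraint with extrinsic curvature $K_{ij}=A_{ij}/n$.

Let $\mu$ and $|v|^2$ be of order $\eta\ll1$, and write $\phi=U[\mu]$. Iterating $\psi=1+\frac12U[m/\psi]$ twice gives
\[M=\int\Big(m-\tfrac12m\,U[m]+\tfrac12m\,U[m]^2\Big)d^3x+O(\eta^4),\]
with $m$ evaluated at $n^{-2}=1-2\phi+O(\eta^2)$. Integration by parts gives $\int|A|^2=-16\pi\int Y\cdot J$. Therefore
\begin{align*}
M={}&\int\mu\Big(1+\frac{|v|^2}2-\frac\phi2-\frac{|v|^4}8-\frac32\phi|v|^2+\frac{\phi^2}2\Big)d^3x\\
&+\frac14\iint\frac{7J\cdot J'+(\hat r\cdot J)(\hat r\cdot J')}r\,d^3x\,d^3x'+O(\eta^4).
\end{align*}
This is the continuum form of the Einstein--Infeld--Hoffmann Hamiltonian \cite{SJ}. The double integral comes from the supplied tensor $A$, and the terms containing $\phi$ come from the strings.

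\section{Conclusions}

The entropy action proposed in \cite{Chivukula} can be completed to a model with local rules that reproduces a fully nonlinear sector of General Relativity. The string density is the conformal factor, the excess of strings at the screen is the ADM mass, and the response of the screen's entropy to added energy is the lapse. Compared with \cite{Carney}, the model uses no long-range couplings and is exact beyond Newtonian order. Compared with \cite{Sahakian}, the agreement is proved, holds for general distributions of matter, and includes the metric.

The result has definite limits.
\begin{itemize}
\item The metric is conformally flat, so there are no gravitational waves. The momentum constraint is supplied and not derived.
\item The area scaling of the number of bits is built in, and the temperature is a free parameter. We do not obtain the Bekenstein--Hawking entropy.
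\item The theory is an equilibrium one, with classical matter. The Hamiltonian \eqref{H} enters only through its expectation values in physical states, and we have not treated real-time dynamics or noise.
\item Moving a mass changes $\Psi$ everywhere. Marolf's argument \cite{Marolf} indicates that some such non-locality must remain in any dynamical completion.
\end{itemize}

Nothing here shows that gravity in nature is entropic. It does show that the nonlinearity of the gravitational constraint, and the classical tests that depend on it, cannot by themselves exclude an entropic origin.

\end{document}
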